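# Exact non-Bloch bulk-boundary correspondence in non-Hermitian domain-wall networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a non-Bloch bulk-boundary correspondence for chiral-symmetric non-Hermitian chains joined at domain walls into a ring or any other finite network. The domains may have any number of bands, any finite hopping range and any length ratios, and they may be disordered. No spectral gap is assumed. The winding numbers solve a finite maximization problem whose inputs are the lengths and zero-energy growth rates of the domains. For almost every choice of wall couplings, this problem gives the number of zero modes, the exponential rate at which each of their energies vanishes, and their weight on each wall and sublattice. For the Su-Schrieffer-Heeger ring with any number of sharp walls, we obtain the phase diagram in closed form without a genericity assumption on the walls.

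## I. Introduction

Bulk-boundary correspondence predicts the number of boundary modes from invariants of the bulk. The non-Hermitian skin effect invalidates its Bloch version, and for an open chain it is restored by winding numbers on a generalized Brillouin zone [1,2]. Deng and Yi [3] extended this idea to a Su-Schrieffer-Heeger (SSH) ring made of two domains. They found that the winding number of each domain depends on the other domain and on the ratio of their lengths, and they confirmed numerically that the difference of the two winding numbers counts the zero modes.

Later work has followed three directions. For a single clean open chain, zero modes are understood for general hopping and band number [4,5], and there is a rigorous transfer-matrix theory [6] in the tradition of Widom [7]. For disordered chains, Lyapunov exponents give the bulk-edge correspondence in the Hermitian chiral case [8] and a band theory in the non-Hermitian case [9]. Closest to our setting, Xu, Wang, Deng and Yi [10] recently obtained the generalized Brillouin zones of clean rings with any number of domains from a constrained Ronkin function. Their results concern the bulk spectrum and the skin modes. To our knowledge, no zero-mode count has been proved for general rings, and none is available for networks or for disordered domains coupled around a loop.

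Here we establish such a count, and we determine more than the count. We construct an explicit piecewise linear function $\Phi(\varepsilon)$ and prove that $-\Phi'(\varepsilon)$ is the number of eigenvalues with $|E|<e^{-N\varepsilon}$, where $N$ is the system size. The limit $\varepsilon\to0$ is the bulk-boundary correspondence, and the kinks of $\Phi$ give the exponents of all zero-mode splittings. Reading eigenvalue exponents from an optimization problem is an idea from tropical perturbation theory [11]. There the matrix size is fixed. Our matrix grows with $N$, so the main task is to control the sum over all positions at which a winding number can jump.

Section II defines the model, and Sec. III introduces the bulk growth rates. Section IV states the correspondence. Section V applies it to rings with arbitrary lengths, and Sec. VI concludes. The proofs are in the appendices.

## II. Model and Bloch topological invariants

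Take a finite directed graph, with loops and multiple edges allowed. Its edges $\alpha$ are the domains and its vertices $v$ are the walls. Domain $\alpha$ has cells $x=1,\dots,N_\alpha$, with $N_\alpha/N\to\ell_\alpha>0$ as $N\to\infty$. Each cell has $m$ sites on sublattice $a$ and $m$ on sublattice $b$. Within a domain,

$$
(H\psi)_x=h^-_{\alpha,x}\psi_{x-1}+h^0_{\alpha,x}\psi_x+h^+_{\alpha,x}\psi_{x+1}. \tag{1}
$$

Any finite hopping range takes this form after cells are grouped, and the hopping matrices may be singular. In each domain they form a bounded, stationary, ergodic sequence in $x$. This includes random and quasiperiodic hopping. We call a domain *clean* if the sequence is constant.

The cells $0$ and $N_\alpha+1$ belong to the walls at which $\alpha$ starts and ends. A wall consists of one such cell for each adjacent domain end, and possibly a fixed number of further cells. The *wall couplings* are the entries $w_{ij}=H_{ij}$ with $i$ in a wall and $j$ on the opposite sublattice, either in that wall or in an adjacent end cell. They do not depend on $N$. "Almost every" choice of couplings refers to Lebesgue measure, and the couplings may be taken real or complex.

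All hoppings connect opposite sublattices, so that

$$
H=\begin{pmatrix}0&A\\ B&0\end{pmatrix},
$$

where $A$ has rows on $a$ and columns on $b$.

A clean domain has a Bloch matrix $h_\alpha(\lambda)=h^-_\alpha\lambda^{-1}+h^0_\alpha+h^+_\alpha\lambda$, with blocks $A_\alpha(\lambda)$ and $B_\alpha(\lambda)$. Let $p$ and $q$ be the winding numbers of $\det A_\alpha$ and $\det B_\alpha$ on $|\lambda|=1$. The point-gap winding number and the chiral winding number are

$$
k=p+q,\qquad \nu=\tfrac12(q-p). \tag{2}
$$

In general these Bloch values do not count zero modes. We therefore treat $p$ and $q$ as integer variables and let the whole network select them.

For any function $u_\alpha$ on the domains, write

$$
(\partial u)_v=\sum_{\alpha\text{ starts at }v}u_\alpha-\sum_{\alpha\text{ ends at }v}u_\alpha,\qquad \|\partial u\|=\sum_v|(\partial u)_v|.
$$

An integer function $k$ with $\partial k=0$ is a *circulation*. On a ring it is constant, and on a tree it vanishes.

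## III. Bulk growth rates

We use a transfer matrix that needs no inverse hopping matrices. Let $V_x$ be the space spanned by the sites of cell $x$. Each row of $H-E$ in cell $x$ is a vector in $V_{x-1}\oplus V_x\oplus V_{x+1}$. Let $\omega_x$ be the wedge product of these $2m$ rows, and let $\mathrm{vol}_x$ be the wedge product of the basis vectors of $V_x$. Define $K_x(E):\Lambda(V_{x-1}\oplus V_x)\to\Lambda(V_x\oplus V_{x+1})$ by

$$
\xi\wedge\omega_x=\mathrm{vol}_{x-1}\wedge K_x\xi+(\text{terms that omit a site of cell }x-1). \tag{3}
$$

Basis states are subsets of the sites of two adjacent cells. A state lies in the *sector* $(p,q)$ if it contains $m+p$ sites on $b$ and $m+q$ sites on $a$, where $|p|,|q|\le m$.

The matrix $K_x(E)$ conserves $k=p+q$. At $E=0$ it conserves $p$ and $q$ separately. It then acts in the sector $(p,q)$ as $\pm K^A_{x,p}\otimes K^B_{x,q}$, where the factors are defined by Eq. (3) from the rows of $A$ and of $B$. By the Furstenberg-Kesten theorem [12], the limit

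$$
F^A_\alpha(p)=\lim_{L\to\infty}\frac1L\ln\|K^A_{L,p}\cdots K^A_{1,p}\|\in[-\infty,\infty) \tag{4}
$$

exists almost surely, is nonrandom, and equals the limit of the expectations. We define $F^B_\alpha(q)$ in the same way, and $G_\alpha(k;E)$ likewise from $K_x(E)$ at fixed $k$. Thus $G_\alpha(k;0)=\max_{p+q=k}[F^A_\alpha(p)+F^B_\alpha(q)]$.

For a clean domain these rates are explicit (Appendix B). Factor $\lambda^m\det A_\alpha(\lambda)=\prod_{i=1}^{2m}(\mu_i-\tau_i\lambda)$, and order the roots $\mu_i/\tau_i$ by increasing modulus, allowing $0$ and $\infty$. Then

$$
F^A_\alpha(p)=\sum_{i\le m+p}\ln|\tau_i|+\sum_{i>m+p}\ln|\mu_i|. \tag{5}
$$

The same formula gives $F^B_\alpha$. With $m$ replaced by $2m$, it gives $G_\alpha(k;E)$ from $\det[h_\alpha(\lambda)-E]$.

The growth rates already determine the bulk spectrum.

**Proposition 1.** *For almost every sample and almost every choice of wall couplings, the eigenvalue measure $N^{-1}\sum_i\delta_{E_i}$ converges weakly to $(2\pi)^{-1}\nabla^2\mathcal U$, where*

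$$
\mathcal U(E)=\max_{\partial k=0}\ \sum_\alpha\ell_\alpha G_\alpha(k_\alpha;E). \tag{6}
$$

For a clean ring, $\mathcal U$ is the minimum of the constrained Ronkin function, which Ref. [10] identified with the spectral potential and checked numerically. Appendix D proves the proposition and this identity. A finite number of zero modes is invisible in $\mathcal U$, so counting them requires a finer analysis.

## IV. Non-Bloch topological invariants

A *configuration* assigns a sector $(p_\alpha,q_\alpha)$ to every domain in such a way that $k=p+q$ is a circulation. Then $\partial\nu=\partial q=-\partial p$ is an integer at every wall. The weight of a configuration is

$$
f(p,q)=\sum_\alpha\ell_\alpha\big[F^A_\alpha(p_\alpha)+F^B_\alpha(q_\alpha)\big]. \tag{7}
$$

We assume throughout that some configuration has finite weight. For $\varepsilon\ge0$, define

$$
\Phi(\varepsilon)=\max_{(p,q)}\big[f(p,q)-\varepsilon\|\partial\nu\|\big]. \tag{8}
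$$

This function is convex and piecewise linear. Away from its finitely many kinks, all maximizers have the same value $\|\partial\nu\|=M(\varepsilon)=-\Phi'(\varepsilon)$.

The penalty in Eq. (8) has a simple origin. Each factor of $E$ in the characteristic polynomial removes one site, and removing a site lets $\nu$ jump by one. At $|E|=e^{-N\varepsilon}$, a unit jump therefore costs $\varepsilon$.

**Theorem 1.** *For almost every sample and almost every choice of wall couplings, the following holds for every $\varepsilon>0$ that is not a kink of $\Phi$.*

*(i) For all large $N$, exactly $M(\varepsilon)$ eigenvalues of $H$, counted with algebraic multiplicity, satisfy $|E|<e^{-N\varepsilon}$.*

*(ii) Suppose that the maximizer in Eq. (8) is unique, with chiral winding numbers $\nu^\circ_\alpha$. Let $P$ be the spectral (biorthogonal) projector onto the eigenvalues in (i). Fix $0<\rho<\frac12\min_\alpha\ell_\alpha$, and let $X^a_v$ and $X^b_v$ be the $a$ and $b$ sites within $\rho N$ cells of wall $v$. Then, for some $c>0$,*

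$$
\sum_{i\in X_v^{a}}P_{ii}=\max\{(\partial\nu^\circ)_v,0\}+O(e^{-cN}),\qquad
\sum_{i\in X_v^{b}}P_{ii}=\max\{-(\partial\nu^\circ)_v,0\}+O(e^{-cN}). \tag{9}
$$

We call an eigenvalue a *zero mode* if it is exponentially small in $N$. Taking $\varepsilon$ below the first positive kink, we find that the number of zero modes is

$$
M_0=\min\{\|\partial\nu\|:\ (p,q)\text{ maximizes }f\}. \tag{10}
$$

When $f$ has a unique maximizer, we define the *non-Bloch winding numbers* $\tilde\nu_\alpha$ to be its values of $\nu_\alpha$. Wall $v$ then carries $|(\partial\tilde\nu)_v|$ zero modes in the sense of Eq. (9), on the sublattice fixed by the sign. Equation (10) also holds at transitions, where the maximizer is not unique.

The theorem determines the splittings as well. Order the eigenvalues by increasing modulus. For $i\le M_0$, part (i) gives

$$
\lim_{N\to\infty}-\frac1N\ln|E_i|=\sup\{\varepsilon>0:\ M(\varepsilon)\ge i\}. \tag{11}
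$$

Once $k$ is fixed, $f$ is maximized in each domain separately. A domain therefore feels the rest of the network only through the single integer $k_\alpha$. This explains the dependence on the other bulk found in Ref. [3], and shows that it requires a loop. On a tree $k=0$, and each domain keeps its open-boundary winding number whatever the lengths are.

Some condition on the couplings is unavoidable. Cutting one intercell bond of a uniform topological SSH ring is a special choice of couplings, and it creates two zero modes. The cut ring is described by a different graph. For clean gapped systems, a single algebraic condition suffices.

Let $\lambda_{\alpha,1},\dots,\lambda_{\alpha,4m}$ be the roots of $\lambda^{2m}\det h_\alpha(\lambda)$ in order of increasing modulus, with $\lambda_{\alpha,0}=0$ and $\lambda_{\alpha,4m+1}=\infty$. We call a clean network *gapped* if the maximizing circulation in Eq. (6) at $E=0$ is unique and there are radii $r_\alpha$ with

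$$
|\lambda_{\alpha,2m+k_\alpha}|<r_\alpha<|\lambda_{\alpha,2m+k_\alpha+1}|\quad\text{for all }\alpha. \tag{12}
$$

**Theorem 2.** *In a clean gapped network, $f$ has a unique maximizer, and*

$$
\tilde\nu_\alpha=\frac1{4\pi i}\oint_{|\lambda|=r_\alpha}d\ln\frac{\det B_\alpha(\lambda)}{\det A_\alpha(\lambda)}. \tag{13}
$$

*There is a nonzero polynomial $D_*$ in the wall couplings, independent of $N$, with the following property. Whenever $D_*\neq0$, there is a $\delta>0$ such that for all large $N$ the disc $|E|<\delta$ contains exactly $\|\partial\tilde\nu\|$ eigenvalues. All of them are exponentially small.*

For a single open chain, Eq. (13) is the invariant of Refs. [4,5].

## V. Non-Bloch topological invariants of rings with arbitrary lengths

Consider a clean ring of $n$ domains. Equation (5) gives $G_\alpha(k;0)-G_\alpha(k-1;0)=-\ln|\lambda_{\alpha,2m+k}|$. The circulation $k=j-2m$ is thus the unique maximizer when

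$$
\sum_\alpha\ell_\alpha\ln|\lambda_{\alpha,j}|<0<\sum_\alpha\ell_\alpha\ln|\lambda_{\alpha,j+1}|. \tag{14}
$$

Together with Eq. (12), this is the condition of Ref. [10] for $E=0$ to lie outside the bulk spectrum. The number of zero modes is then $\sum_\alpha|\tilde\nu_{\alpha+1}-\tilde\nu_\alpha|$. However large $n$ is, changing the lengths produces at most $4m+1$ different sets of winding numbers.

For the SSH model, set $t_2=1$ and $t_\pm^\alpha=t_1^\alpha\pm\gamma_\alpha/2\ne0$. Then $A_\alpha=t_+^\alpha+\lambda^{-1}$ and $B_\alpha=t_-^\alpha+\lambda$. Define

$$
\theta_\alpha=\ln|t_+^\alpha t_-^\alpha|,\qquad g_\alpha=\ln|t_+^\alpha/t_-^\alpha|.
$$

Four sectors have finite growth rates:

| $(p,q)$ | $k$ | $\nu$ | $F^A_\alpha+F^B_\alpha-\theta_\alpha/2$ |
|---|---|---|---|
| $(0,0)$ | $0$ | $0$ | $\theta_\alpha/2$ |
| $(-1,1)$ | $0$ | $1$ | $-\theta_\alpha/2$ |
| $(0,1)$ | $1$ | $1/2$ | $g_\alpha/2$ |
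| $(-1,0)$ | $-1$ | $1/2$ | $-g_\alpha/2$ |

The circulation $k=0$ is the unique maximizer exactly when

$$
\sum_\alpha\ell_\alpha|\theta_\alpha|>\Big|\sum_\alpha\ell_\alpha g_\alpha\Big|. \tag{15}
$$

The sharp walls of Ref. [3], at which $t_\pm$ simply change value, are one particular choice of couplings. We therefore treat them separately.

**Theorem 3.** *Consider a clean SSH ring with any number of sharp walls and all $\theta_\alpha\ne0$. There is a $\delta>0$ such that the following holds for large $N$. If Eq. (15) holds, the number of eigenvalues in $|E|<\delta$ equals the number of sign changes of $\theta_\alpha$ around the ring, and all of them are exponentially small. If the reverse strict inequality holds, there are none.*

For two equal domains with $\theta_L<0<\theta_R$, Eq. (15) becomes

$$
|t_+^L|<|t_-^R|\quad\text{and}\quad|t_-^L|<|t_+^R|.
$$

At $t_1^R=1.5$ and $\gamma=1.33$, the zero-mode phase therefore extends from $t_1^L=-\sqrt{1+\gamma^2/4}\approx-1.20$ to $t_1^L=t_1^R-\gamma=0.17$. At the upper end $k$ jumps to $1$, and both winding numbers become $1/2$. This accounts for the jump of $\tilde\nu_R$ from $0$ to $1/2$ that Deng and Yi observed near $0.16$.

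If $t_\pm$ are random with integrable logarithms, the table holds with $\theta_\alpha$ and $g_\alpha$ replaced by their means. Indeed, in each of these sectors the product in Eq. (4) reduces to a product of scalar hoppings, apart from one end factor. Theorem 1 then gives the same zero-mode count for almost every choice of couplings.

Finally, the splittings can be collective. Take an even number $n$ of domains with $\ell_\alpha=1/n$, $\theta_\alpha=(-1)^\alpha\theta$ and $\bar g=\sum_\alpha g_\alpha/n$, where $|\bar g|<\theta$. Changing $\nu$ in $j$ domains at $k=0$ lowers $f$ by $j\theta/n$ and lowers $\|\partial\nu\|$ by at most $2j$. Such a configuration never beats both $\theta/2-n\varepsilon$ and $0$. Hence

$$
\Phi(\varepsilon)=\max\{\theta/2-n\varepsilon,\ |\bar g|/2\}.
$$

For almost every choice of couplings, all $n$ zero modes therefore satisfy

$$
|E|=\exp\Big[-N\,\frac{\theta-|\bar g|}{2n}+o(N)\Big]. \tag{16}
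$$

For $\bar g\ne0$, this is exponentially larger than the estimate $e^{-N\theta/2n}$ from tunneling between two neighboring walls.

## VI. Summary

The non-Bloch winding numbers of a chiral network are the maximizers of Eq. (7), subject to conservation of the point-gap winding number at every wall. Their jumps count the zero modes wall by wall, and the penalized problem (8) gives every splitting exponent. The proofs cover arbitrary band number, finite hopping range, topology of the network and ergodic disorder.

The general statements hold for almost every choice of wall couplings, and they concern eigenvalues and biorthogonal weights. Right eigenvectors alone may still be displaced by the skin effect. Walls whose width grows with $N$ are not covered.

## Appendix A: Boundary condition

Rows beyond cell $x$ have no entries in cell $x-1$. Iterating Eq. (3) therefore shows that the matrix elements of $K_t\cdots K_s$ are, up to sign, the minors formed by the rows of cells $s,\dots,t$. The Laplace expansion along the row blocks of the walls and domains reads

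$$
\det(H-E)=\sum_{\{U_\alpha,U'_\alpha\}}\pm\prod_vW_v(E)\prod_\alpha\langle U'_\alpha|K_{\alpha,N_\alpha}(E)\cdots K_{\alpha,1}(E)|U_\alpha\rangle. \tag{A1}
$$

Here $U_\alpha$ is the set of columns in cells $0,1$ taken by wall rows, and $U'_\alpha$ is the set of columns in cells $N_\alpha,N_\alpha+1$ taken by domain rows. The factor $W_v$ is the minor of the rows of wall $v$ on the columns left to it. The number of terms does not depend on $N$. Neither do the signs, because each cell has an even number of sites.

Let wall $v$ have $n_v$ cells. A domain starting there leaves it $m+p(U_\alpha)$ columns on $b$, and a domain ending there leaves it $m-p(U'_\alpha)$. In total, the wall receives $mn_v+\delta_v$ columns on $b$, where

$$
\delta_v=\sum_{\alpha\text{ starts at }v}p(U_\alpha)-\sum_{\alpha\text{ ends at }v}p(U'_\alpha). \tag{A2}
$$

The same count holds on $a$ with $q$ in place of $p$. Since $W_v$ must be square, only terms with $\partial k=0$ occur. The wall then receives $mn_v-\delta_v$ columns on $a$.

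**Lemma A1.** *Fix boundary states with $|U_\alpha|=|U'_\alpha|=2m+k_\alpha$ and $\partial k=0$. Some monomial in the wall couplings has, in $\det(H-E)$, the coefficient*

$$
\pm E^{\sum_v|\delta_v|}\prod_\alpha\langle U'_\alpha|K_{\alpha,N_\alpha}(E)\cdots K_{\alpha,1}(E)|U_\alpha\rangle.
$$

*Proof.* Consider a wall with $\delta_v\ge0$; the other case follows by exchanging $a$ and $b$. The adjacent end cells contain at most $mn_v$ sites on $b$. So at least $\delta_v$ of the wall's $b$ columns are sites of the wall itself. Pair $\delta_v$ of these with their own rows.

There remain $mn_v$ rows on $a$ and as many columns on $b$, and $mn_v-\delta_v$ rows on $b$ and as many columns on $a$. Pair them in any way, and take the product of the corresponding couplings over all walls.

In any permutation producing this monomial, the other wall rows must use their diagonal entries $-E$. The monomial therefore fixes the columns taken by all wall rows, and hence all boundary states. What remains is the stated product of domain minors. ∎

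The next lemma is an elementary case of the small-ball estimates for polynomials [13]. It excludes cancellations.

**Lemma A2.** *Let $Q_N$ be polynomials in $J$ variables, of degree at most one in each. Let $\|Q_N\|$ be the largest modulus of a coefficient. For almost every real or complex $w$, we have $|Q_N(w)|\ge N^{-2J}\|Q_N\|$ for all large $N$.*

*Proof.* Fix $R\ge1$ and restrict to $|w_i|\le R$. We claim that if $\|Q\|\ge1$ and $0<\eta\le\frac12$, then the set $\{|Q|<\eta^J\}$ has measure at most $C_{J,R}\,\eta$. For $J=0$ the set is empty.

Write $Q=Q_0+w_JQ_1$. By induction, $\max(|Q_0|,|Q_1|)\ge\eta^{J-1}$ outside a set of measure $O(\eta)$ in the first $J-1$ variables. If $|Q_1|\ge\eta^{J-1}/2R$, then $|Q|<\eta^J$ confines $w_J$ to a disc of radius $2R\eta$. Otherwise $|Q|\ge\eta^{J-1}/2\ge\eta^J$. This proves the claim.

Now take $\eta=N^{-2}$, apply the Borel-Cantelli lemma, and let $R$ run through the integers. ∎

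## Appendix B: Derivation of the growth rates

**Lemma B1.** *Let $X(\lambda)=X_-\lambda^{-1}+X_0+X_+\lambda$ be a $d\times d$ symbol, with $\lambda^d\det X=\prod_{i=1}^{2d}(\mu_i-\tau_i\lambda)$. Up to a common sign, the eigenvalues of its transfer matrix $K$ in degree $d+j$ are*

$$
\prod_{i\in I}\tau_i\prod_{i\notin I}\mu_i,\qquad |I|=d+j.
$$

*Proof.* First let $X_-$ be invertible. Subtracting a combination of the rows of cell $x$ reduces each vector of $V_{x-1}\oplus V_x$ to a unique vector of $V_x\oplus V_{x+1}$. Call this map $T$. The subtraction does not change a wedge product with $\omega_x$, so $K=\pm\det X_-\,\Lambda^{d+j}T$.

The map $T$ is a block companion matrix with characteristic polynomial $\det(z^2X_-+zX_0+X_+)/\det X_-$. Its eigenvalues are therefore $\tau_i/\mu_i$. Since $\det X_-=\prod_i\mu_i$, the claim follows.

For singular $X_-$, approximate by invertible matrices. Rescale the linear factors to have equal coefficient norms, which leaves the listed products unchanged, and pass to a subsequence along which they converge. ∎

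The growth rate of the powers of a matrix is the logarithm of its spectral radius. This gives Eq. (5).

For disordered domains we need a bound that is uniform over all subintervals.

**Lemma B2.** *Let $K_x$ be a bounded stationary ergodic sequence of matrices with growth rate $F$, and let $F'>F$ be real. Almost surely,*

$$
\ln\|K_t\cdots K_s\|\le(t-s+1)F'+o(N)
$$

*uniformly in $1\le s\le t\le N$.*

*Proof.* Choose $L$, and then a large $C$, such that

$$
\varphi_x=\max\{L^{-1}\ln\|K_{x+L-1}\cdots K_x\|,\,-C\}
$$

has mean below $F'$. Cut $[s,t]$ into blocks of length $L$ and two shorter remainders. Submultiplicativity, averaged over the $L$ possible offsets, gives

$$
\ln\|K_t\cdots K_s\|\le\sum_{x=s}^{t-L+1}\varphi_x+O(L).
$$

By Birkhoff's ergodic theorem, $\sum_{x\le t}\varphi_x=t\,\mathbb E\varphi+o(N)$ uniformly for $t\le N$. Subtracting two such sums proves the lemma. ∎

## Appendix C: Proof of Theorem 1

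For a set $S$ of sites, let $H^S$ be $H$ with each row $i\in S$ replaced by the $i$th unit vector. Then

$$
\det(H-E)=\sum_S(-E)^{|S|}\det H^S=\sum_sc_sE^s. \tag{C1}
$$

Fix a sample for which Eq. (4) and Lemma B2 hold in all sectors, the latter for all rational $F'>F$.

**Lower bound.** Take a configuration of finite weight and put $s=\|\partial\nu\|$. In each domain, choose $U_\alpha,U'_\alpha$ in the sector $(p_\alpha,q_\alpha)$ so as to maximize the modulus of the matrix element in Eq. (A1) at $E=0$. The product of these moduli is $e^{Nf+o(N)}$, and $\delta_v=-(\partial\nu)_v$.

By Lemma A1, this product is the modulus of a coefficient of $c_s$, viewed as a polynomial in the couplings. That polynomial has degree at most one in each coupling. Lemma A2 gives, for almost every choice of couplings and all the finitely many configurations,

$$
|c_{\|\partial\nu\|}|\ge e^{Nf(p,q)-o(N)}. \tag{C2}
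$$

**Upper bound.** Fix $s$ and any couplings. For $|S|=s$, expand $\det H^S$ as in Eq. (A1).

Replacing the row of an $a$ site turns one vector supported on $b$ into a vector supported on $a$. The modified transfer matrix thus conserves $k$ and raises $\nu$ by one. A $b$ site lowers $\nu$ by one. The column count (A2) gives the same rule for sites of $S$ in a wall. Every nonzero term therefore has a definite sector on each bond, which we call its *profile*.

Select one bond in each domain and read off the sectors there. The result is a configuration. Cutting the selected bonds splits the network into one piece around each wall, and

$$
(\partial\nu)_v=\#\{a\text{ sites of }S\text{ in piece }v\}-\#\{b\text{ sites of }S\text{ in piece }v\}. \tag{C3}
$$

In particular, every selection has $\|\partial\nu\|\le s$.

Replace each sector rate $F^A_\alpha(p)+F^B_\alpha(q)$ by a larger rational number, and call the resulting weight $f'$. The cells containing sites of $S$ divide each domain into at most $s+1$ intervals of constant sector. Apply Lemma B2 to each interval. The wall minors and the modified transfer matrices are bounded. Uniformly in $S$, we obtain

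$$
|\text{term}|\le\exp\big[N\langle f'\rangle+o(N)\big], \tag{C4}
$$

where $\langle\cdot\rangle$ is the average over an independent, uniform selection of one bond per domain.

There are $O(N^s)$ terms. Letting $f'$ decrease to $f$ gives

$$
\limsup_{N\to\infty}\frac1N\ln\sum_{|S|=s}|\det H^S|\le\Phi_s:=\max\{f(p,q):\|\partial\nu\|\le s\}. \tag{C5}
$$

**Proof of (i).** Put $M=M(\varepsilon)$ and consider the circle $|E|=e^{-N\varepsilon}$. By Eq. (C2), $|c_ME^M|\ge e^{N\Phi(\varepsilon)-o(N)}$ there.

For $s\ne M$ we have $\Phi_s-\varepsilon s<\Phi(\varepsilon)$. Indeed, a configuration with $\|\partial\nu\|\le s$ satisfies

$$
f-\varepsilon s\le f-\varepsilon\|\partial\nu\|\le\Phi(\varepsilon),
$$

and equality throughout would make it a maximizer with $\|\partial\nu\|=s$. By Eq. (C5), each fixed order $s\neq M$ is thus exponentially smaller than $c_ME^M$.

Hadamard's inequality gives $\sum_S|\det H^S|\le e^{CN}$. Choose $s_*\ge M$ with $C-\varepsilon s_*<\Phi(\varepsilon)$. All orders above $s_*$ together are then also exponentially smaller. Hence, on the circle,

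$$
\det(H-E)=c_ME^M\big[1+O(e^{-cN})\big]. \tag{C6}
$$

Rouché's theorem proves (i).

**Proof of (ii).** Let $f^\circ$ be the weight of the unique maximizer. Every other configuration with $\|\partial\nu\|\le M$ has $f<f^\circ$.

Consider a term with $|S|=M$ whose profile differs from the maximizer on at least $\rho N/2$ bonds of some domain. A random selection then misses the maximizer with probability bounded below. For $f'$ close enough to $f$, Eq. (C4) shows that all such terms together are exponentially smaller than $e^{Nf^\circ}$.

In every remaining term, each domain has a bond in the maximizing sector within $\rho N$ cells of either end. Cut at these bonds. The count (C3) applies to the disjoint pieces around the walls, with $(\partial\nu^\circ)_v$ on the left. Since $\sum_v|(\partial\nu^\circ)_v|=M=|S|$, the piece around $v$ contains exactly $|(\partial\nu^\circ)_v|$ sites of $S$. They all lie on the sublattice fixed by the sign, and $S$ has no other sites.

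Let $X$ be $X^a_v$ or $X^b_v$. In these remaining terms, $|S\cap X|$ thus equals the integer $m_X$ on the right of Eq. (9).

Now replace $E$ by $tE$ on the diagonal entries in $X$, and differentiate Eq. (C1) at $t=1$:

$$
E\sum_{i\in X}(E-H)^{-1}_{ii}\,\det(H-E)=\sum_S|S\cap X|\,(-E)^{|S|}\det H^S .
$$

Because $|S\cap X|=O(N)$, the preceding estimates show that the right side equals $c_ME^M[m_X+O(e^{-cN})]$ on the circle. Divide by Eq. (C6) and integrate against $dE/(2\pi iE)$. This gives Eq. (9). ∎

## Appendix D: Proofs of Proposition 1 and Theorem 2

**Proposition 1.** Fix $E\ne0$ and put $u_N(E)=N^{-1}\ln|\det(H-E)|$. Equation (A1) gives $\limsup u_N(E)\le\mathcal U(E)$ almost surely. If $\mathcal U(E)$ is finite, choose a maximizing circulation and the largest matrix element in each domain. Lemmas A1 and A2 then give the matching lower bound for almost every choice of couplings. By Fubini's theorem, for almost every sample and couplings, $u_N\to\mathcal U$ at almost every $E$.

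The $u_N$ are subharmonic and locally uniformly bounded above, and they do not tend to $-\infty$ at large $|E|$. Such a sequence is relatively compact in $L^1_{\rm loc}$ [14, Theorem 4.1.9]. Hence $u_N\to\mathcal U$ in $L^1_{\rm loc}$, and taking Laplacians proves the proposition. ∎

For a clean ring, let $R_\alpha(g)$ be the mean of $\ln|\det[h_\alpha(\lambda)-E]|$ on $|\lambda|=e^g$. Jensen's formula and Eq. (5) give $R_\alpha(g)\ge G_\alpha(k;E)+kg$. Equality holds when $e^g$ lies between the moduli of roots number $2m+k$ and $2m+k+1$. If $\mathcal U(E)$ is finite, a maximizing $k$ satisfies Eq. (14) at energy $E$ with weak inequalities. Equality can then be reached in all domains with $\sum_\alpha\ell_\alpha g_\alpha=0$. Thus $\mathcal U$ is the minimum of $\sum_\alpha\ell_\alpha R_\alpha(g_\alpha)$ under this constraint, as asserted in Sec. III.

**Theorem 2.** By Lemma B1 and Eq. (12), $K_\alpha(0)$ has a simple, nonzero, strictly dominant eigenvalue at the maximizing $k_\alpha$. It corresponds to the roots inside $|\lambda|=r_\alpha$. If $m+p$ of these roots come from $A_\alpha$ and $m+q$ from $B_\alpha$, it lies in the sector $(p,q)$. So $f$ has a unique maximizer, and the argument principle gives Eq. (13). Write $f^\circ$ for its weight and $M=\|\partial\tilde\nu\|$.

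On a small disc, the dominant eigenvalue $z_\alpha(E)$ and its projector $\Pi_\alpha(E)$ are analytic. The other eigenvalues, and all other circulations, remain uniformly subdominant. Equation (A1) then gives

$$
\frac{\det(H-E)}{\prod_\alpha z_\alpha(E)^{N_\alpha}}=D(E)+O(e^{-cN}) \tag{D1}
$$

uniformly on the disc. Here $D$ is obtained from Eq. (A1) by keeping only the maximizing circulation and replacing each $K_\alpha^{N_\alpha}$ by $\Pi_\alpha$. It does not depend on $N$, and its Taylor coefficients $D_s$ are polynomials in the couplings.

The coefficient of $E^s$ on the left of Eq. (D1) is

$$
\prod_\alpha z_\alpha(0)^{-N_\alpha}\Big[c_s+\sum_{s'<s}O(N^{s-s'})\,c_{s'}\Big],
$$

and $\prod_\alpha|z_\alpha(0)|^{N_\alpha}=e^{Nf^\circ+o(N)}$. Uniqueness of the maximizer gives $\Phi_s<f^\circ$ for $s<M$. By Eq. (C5), $D_s=0$ for all $s<M$ and all couplings.

If $D_M$ also vanished identically, $c_M$ would be exponentially smaller than $e^{Nf^\circ}$ for all couplings. This contradicts Eq. (C2), so $D_*=D_M$ is a nonzero polynomial.

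When $D_*\ne0$, choose $\delta$ such that $D(E)/E^M$ has no zeros in $|E|\le\delta$. Rouché's theorem gives exactly $M$ eigenvalues there. By Eq. (D1), each satisfies $|E|^M=O(e^{-cN})$. ∎

## Appendix E: Proof of Theorem 3

Here $N_\alpha$ counts all cells with the parameters of domain $\alpha$. The matrix $H$ is cyclic tridiagonal. The permutations in its determinant are products of disjoint neighboring transpositions, together with two full cycles. With $y_\alpha=t_+^\alpha t_-^\alpha$, this gives

$$
\det(E-H)=\mathrm{Tr}\big(T_n^{N_n}\cdots T_1^{N_1}\big)-\prod_\alpha(t_+^\alpha)^{N_\alpha}-\prod_\alpha(t_-^\alpha)^{N_\alpha},
$$

$$
T_\alpha=\begin{pmatrix}E&-1\\1&0\end{pmatrix}\begin{pmatrix}E&-y_\alpha\\1&0\end{pmatrix}=\begin{pmatrix}E^2-1&-Ey_\alpha\\E&-y_\alpha\end{pmatrix}.
$$

At $E=0$, the dominant eigenvalue of $T_\alpha$ has log-modulus $(\theta_\alpha+|\theta_\alpha|)/2$, while $\ln|t_\pm^\alpha|=(\theta_\alpha\pm g_\alpha)/2$. If Eq. (15) is strictly reversed, one of the two products dominates everything else uniformly on a small disc. That disc then contains no eigenvalue.

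If Eq. (15) holds, the dominant eigenvalues of the $T_\alpha$ prevail. Equation (D1) holds, with

$$
D(E)=\prod_\alpha\frac{l_{\alpha+1}\cdot r_\alpha}{l_\alpha\cdot r_\alpha},
$$

where $l_\alpha$ and $r_\alpha$ now denote the dominant left and right eigenvectors. Up to $O(E^2)$, they are

$$
l=\Big(1,\frac{Ey}{1-y}\Big),\quad r=\Big(1,\frac{E}{y-1}\Big)\qquad(|y|<1),
$$

$$
l=\Big(\frac{E}{1-y},1\Big),\quad r=\Big(\frac{Ey}{y-1},1\Big)\qquad(|y|>1).
$$

Between domains of the same type, the overlap is $1+O(E^2)$. Between domains with $|y|<1<|y'|$, in either order, it is

$$
\pm\frac{(y'-y)\,E}{(1-y)(1-y')}+O(E^2),
$$

which has a simple zero because $y\ne y'$. The order of vanishing of $D$ at $E=0$ is therefore the number of sign changes of $\theta_\alpha$. The last step of the proof of Theorem 2 completes the argument. ∎
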